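\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\,\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\omg}{\omega}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfM}{\mathsf M}
\newcommand{\bn}{\mathbf n}
\newcommand{\ds}{\partial\!\!\!/}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
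\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Spin}{Spin}
\renewcommand{\Re}{\operatorname{Re}}

\title[The MIT bag model on Lipschitz cones]{The MIT bag model on Lipschitz cones: deficiency indices and optimality of the Sobolev exponent $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirac operator with MIT bag boundary conditions is self-adjoint in the $H^{1/2}$-setting on every bounded Lipschitz domain. We prove that in dimensions $n\ge7$ the exponent $1/2$ cannot be replaced by any larger number, even for boundaries that are smooth outside one conical point. We also prove that in every dimension $n\ge5$ the vertex of a cone with smooth cross-section can produce arbitrarily large deficiency indices. For $n\ge7$ this cone can be taken to be the epigraph of a Lipschitz function. Both results follow from the construction of cross-sections on which the spin-orbit operator has many arbitrarily small eigenvalues. The construction rests on iterated homogenization and on the handedness of a generic tetrahedron.
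\end{abstract}

\maketitle

\section{Introduction}

This paper is about the massless Dirac operator $\sfD_\omg$ with MIT bag boundary conditions \cite{CJJTW74} on the cone
\[
\cC_\omg:=\{rp\colon r>0,\ p\in\omg\}\subset\R^n,
\]
where $\omg$ is a domain with smooth non-empty boundary in the sphere $\Sp^{n-1}$. The operator is defined on smooth spinors vanishing near the vertex, and it is symmetric. We ask whether the vertex can destroy essential self-adjointness, and how much Sobolev regularity it can take away.

On smooth bounded domains the MIT bag operator is self-adjoint on $H^1$-spinors \cite{BB12,OV18}. Pankrashkin \cite{P25} extended this to all bounded convex domains in any dimension. On general bounded Lipschitz domains one passes to $H^{1/2}$-spinors. Self-adjointness on this larger domain was proved for $n=2,3$ in \cite{B22,BHSS21}, and for all $n$ by Benhellal, K\"orner, Machado and Pankrashkin \cite{BKMP26}. The singularities analysed so far are much milder than the exponent $1/2$ would allow. A planar corner adds at most one to each deficiency index, and its distinguished singular function belongs to $H^{3/4}$ whatever the angle \cite{LO18,PV21}. For circular cones in $\R^3$, Cassano and Lotoreichik \cite{CL22} proved essential self-adjointness in the convex case and conjectured it for all apertures. They stressed the contrast with the Dirichlet Laplacian, for which wide cones do create deficiency indices. These results suggest that conical points are harmless for $n\ge3$, and that some exponent larger than $1/2$ serves all Lipschitz domains.

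We show that both expectations are false in high dimensions. For $n\ge5$ the deficiency indices of $\sfD_\omg$ can be arbitrarily large. For $n\ge7$ this happens already for Lipschitz epigraphs, and the exponent $1/2$ in \cite{BKMP26} is optimal. The last statement is a counterpart for the MIT bag model of the optimality of $H^{3/2}$ for the Dirichlet Laplacian on Lipschitz domains \cite{JK95}. We are not aware of an earlier cone with smooth cross-section in dimension $n\ge3$ for which $\sfD_\omg$ is not essentially self-adjoint.

Our construction draws on several earlier ideas. The reduction to the spectrum of an operator on the cross-section is classical \cite{C85}, and we follow its form in \cite{CL22}. Test functions that pay for their boundary values, instead of satisfying the boundary condition, are used in \cite{ABLO21}. The replacement of a lower-order term by many small obstacles goes back to \cite{CM82}; see \cite{KL24} for Dirac operators with a mass supported on small inclusions. Turning a tiny gain into an arbitrarily large one by repetition on smaller scales is the principle of Wolff's counterexamples for harmonic gradients \cite{W95}. In our case the gain comes from a pseudoscalar four-point function, of the kind used to measure molecular chirality in \cite{OPD95}.

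Section~\ref{sec:main} contains the definitions and the statements. In Section~\ref{sec:pre} we reduce the problem to the construction of test functions on $\omg$. Section~\ref{sec:model} treats a model problem for small obstacles and is the core of the argument. In Section~\ref{sec:proofs} we build the cones and prove the main results. Appendix~\ref{app} gives the Dirac expression in orthogonal coordinates.

\section{Setting and the main results}\label{sec:main}

\subsection{Definition of the operator}
Let $n\ge3$ and $d:=n-1$. Let $\alpha_1,\dots,\alpha_n,\beta$ be pairwise anti-commuting Hermitian $N\times N$ matrices whose squares equal the identity. We put
\[
\cD:=-\ii\,\alpha\cdot\nabla,\qquad \cB:=-\ii\beta(\alpha\cdot\nu),
\]
where $\nu$ is the outer unit normal. The MIT bag boundary condition reads $u=\cB u$. The operator $\sfD_\omg$ acts in $L^2(\cC_\omg;\C^N)$ by
\[
\sfD_\omg u:=\cD u,\qquad
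\dom\sfD_\omg:=\{u\in C_0^\infty(\overline{\cC_\omg}\setminus\{0\};\C^N)\colon u=\cB u\text{ on }\p\cC_\omg\}.
\]
We call $\cC_\omg$ a \emph{Lipschitz cone} if
\[
\cC_\omg=\{(x',x_n)\in\R^{n-1}\times\R\colon x_n>\Phi(x')\}
\]
for a function $\Phi$ which is positively homogeneous of degree one and smooth outside the origin. Such a function is globally Lipschitz. Circular cones correspond to $\Phi(x')=\mathrm{const}\cdot|x'|$.

For a bounded Lipschitz domain $\Omega\subset\R^n$ let $\sfA_\Omega$ act as $\cD$ on
\[
\dom\sfA_\Omega:=\{u\in H^{1/2}(\Omega;\C^N)\colon \cD u\in L^2(\Omega;\C^N),\ u=\cB u\text{ on }\p\Omega\}.
\]
This is the self-adjoint MIT bag operator of \cite{BKMP26}. A mass term does not change its domain. Throughout, $H^s$ on an open set denotes the space of restrictions of elements of $H^s(\R^n)$.

\subsection{Main results}
We begin with the optimality of the Sobolev exponent.

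\begin{thm}\label{thm:1}
Let $n\ge7$ and $s>\frac12$. There is a bounded Lipschitz domain $\Omega\subset\R^n$, whose boundary is smooth outside one point, such that
\[
\dom\sfA_\Omega\not\subset H^s(\Omega;\C^N).
\]
\end{thm}

Near the exceptional point, $\Omega$ coincides with a Lipschitz cone. On such cones the loss of regularity cannot be avoided by choosing another self-adjoint extension.

\begin{thm}\label{thm:2}
Let $n\ge5$, $M\in\mathbb N$ and $s>\frac12$. There is a domain $\omg\subset\Sp^{n-1}$ with smooth boundary such that the following hold.
\begin{enumerate}
\item[(i)] The deficiency indices of $\sfD_\omg$ are equal, finite and not smaller than $M$. The same is true for $\cD$ defined on all $u\in H^1(\cC_\omg;\C^N)$ with $u=\cB u$.
\item[(ii)] No self-adjoint extension of $\sfD_\omg$ has its domain contained in $H^s(\cC_\omg;\C^N)$.
\end{enumerate}
If $n\ge7$, then $\cC_\omg$ can be chosen to be a Lipschitz cone.
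\end{thm}

Both theorems follow from a spectral statement. Put $r=|x|$ and $\alpha_r=\alpha\cdot x/r$, and let $\nabla_{\Sp}$ be the gradient on $\Sp^d$. Then
\begin{equation}\label{eq:polar}
\cD=-\ii\alpha_r\Big(\p_r+\frac d{2r}-\frac{\cK}r\Big),\qquad \cK:=\frac d2-\alpha_r\,\alpha\cdot\nabla_{\Sp}.
\end{equation}
The \emph{spin-orbit operator} $\sfK_\omg$ acts as $\cK$ on $\{f\in H^1(\omg;\C^N)\colon f=\cB f\text{ on }\p\omg\}$. It is self-adjoint, and its spectrum is discrete, symmetric and does not contain zero (Lemma~\ref{lem:K}). Let $\lambda_1(\omg)\le\lambda_2(\omg)\le\dots$ be its positive eigenvalues, repeated according to multiplicity.

\begin{thm}\label{thm:3}
Let $M\in\mathbb N$ and $\lambda>0$.
\begin{enumerate}
\item[(i)] If $n\ge5$, there is a domain $\omg\subset\Sp^{n-1}$ with smooth boundary such that $\lambda_M(\omg)\le\lambda$.
\item[(ii)] If $n\ge7$, there is a Lipschitz cone $\cC_\omg\subset\R^n$ such that $\lambda_M(\omg)\le\lambda$.
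\end{enumerate}
\end{thm}

In (i) the cross-section is a hemisphere with many small holes. Holes are not allowed in (ii), because the cross-section of a Lipschitz cone is star-shaped. There we remove thin needles running along the meridians. The needles act as a real potential on a suitable spinor, while their surfaces carry almost none of its $L^2$-norm. This potential traps a state of almost zero energy.

\begin{remark}
Theorem~\ref{thm:3}\,(ii) has no analogue for $n=3$. If $\omg\subset\Sp^2$ is a topological disc, then Raulot's inequality for the chiral bag condition \cite{R06} gives $\lambda_1(\omg)^2\ge2\pi/|\omg|>\frac12$. We do not know whether Theorem~\ref{thm:2} holds for $n=4$, or whether Theorem~\ref{thm:1} holds for $3\le n\le6$. In particular, we do not determine the best exponent for general Lipschitz domains in $\R^3$. Our proof gives no bound on the Lipschitz constant in terms of $s$.
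\end{remark}

\begin{remark}
Since $e^{\tau\beta}\cD e^{\tau\beta}=\cD$ for $\tau\in\R$, the generalized MIT bag operators are congruent to the MIT bag operator through constant matrices; see \cite{CL22,DP26}. Such a congruence preserves deficiency indices and Sobolev regularity. Hence Theorems~\ref{thm:1} and~\ref{thm:2} hold for these operators too.
\end{remark}

\section{Preliminaries}\label{sec:pre}

Inner products are linear in the first entry. We write $\|\cdot\|_\omg$ and $\|\cdot\|_{\p\omg}$ for the $L^2$-norms on $\omg$ and $\p\omg$.

\subsection{The spin-orbit operator}
The expression $\cK$ commutes with $\beta$ and anti-commutes with $\alpha_r$. With $\alpha_\nu:=\alpha\cdot\nu$, Green's formula is
\begin{equation}\label{eq:green}
(\cK f,g)_\omg-(f,\cK g)_\omg=-\int_{\p\omg}\langle\alpha_r\alpha_\nu f,g\rangle,\qquad f,g\in H^1(\omg;\C^N).
\end{equation}

\begin{lem}\label{lem:K}
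The operator $\sfK_\omg$ is self-adjoint with compact resolvent, and its eigenfunctions are smooth on $\overline\omg$. Its spectrum is symmetric and does not contain zero. Moreover,
\begin{equation}\label{eq:trace}
\|f\|_{\p\omg}^2\le2\|\sfK_\omg f\|_\omg\|f\|_\omg,\qquad f\in\dom\sfK_\omg.
\end{equation}
\end{lem}

\begin{proof}
The Hermitian involution $\Gamma:=\ii\beta\alpha_r$ anti-commutes with $\cK$, and $\cB=-\Gamma\alpha_r\alpha_\nu$. Thus $f=\cB f$ is the local boundary condition associated with the chirality operator $\Gamma$. For a formally self-adjoint Dirac-type operator on a compact manifold with smooth boundary, such a condition is elliptic and self-adjoint \cite{BB12,HMR02}. This gives the first sentence. The spectrum is symmetric because $\alpha_r$ commutes with $\cB$.

Taking $g=\Gamma f$ in \eqref{eq:green} we get $2\Re(\cK f,\Gamma f)_\omg=\|f\|_{\p\omg}^2$, which implies \eqref{eq:trace}. If $\sfK_\omg f=0$, then $f$ vanishes on $\p\omg$. Extend it by zero. By \eqref{eq:polar}, $r^{-d/2}f$ is harmonic in $\R^n\setminus\{0\}$. It vanishes on an open set, so $f=0$.
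\end{proof}

\subsection{Deficiency indices and singular functions}
Write $\lambda_j=\lambda_j(\omg)$, let $f_j^+$ be corresponding orthonormal eigenfunctions, and put $f_j^-:=-\ii\alpha_rf_j^+$. Fix $\chi\in C_0^\infty([0,\infty))$ equal to one near zero, and set
\begin{equation}\label{eq:sing}
u_j^\pm(rp):=\chi(r)\,r^{-d/2\pm\lambda_j}f_j^\pm(p).
\end{equation}

\begin{prop}\label{prop:def}
Let $\mathfrak n:=\#\{j\colon\lambda_j<\frac12\}$. Then $\sfD_\omg$ has deficiency indices $(\mathfrak n,\mathfrak n)$. It has the same closure as $\cD$ defined on the $H^1$-spinors with $u=\cB u$. If $\lambda_1<\frac12$, then $u_1^+\in H^{1/2}\setminus H^{1/2+\lambda_1}$, and no self-adjoint extension of $\sfD_\omg$ has its domain in $H^{1/2+\lambda_1}$.
\end{prop}

\begin{proof}
The functions $f_j^\pm$ form an orthonormal basis of $L^2(\omg;\C^N)$. By \eqref{eq:polar}, on spinors $r^{-d/2}(\varphi_+(r)f_j^++\varphi_-(r)f_j^-)$ the expression $\cD$ acts on $(\varphi_+,\varphi_-)$ as
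\[
\mathbf d_j=\begin{pmatrix}0&-\p_r-\lambda_j/r\\ \p_r-\lambda_j/r&0\end{pmatrix}.
\]
We define $\mathbf d_j$ on $C_0^\infty(\R_+;\C^2)$. Finite sums of such spinors lie in $\dom\sfD_\omg$. Conversely, let $u\in H^1$ satisfy $u=\cB u$. By Hardy's inequality on rays, $u$ is the $H^1$-limit of its radial cut-offs supported in compact subintervals of $\R_+$. The components of these cut-offs are compactly supported $H^1$-functions, so they belong to $\dom\overline{\mathbf d_j}$. Hence both operators in the statement have the closure $\bigoplus_j\overline{\mathbf d_j}$.

The deficiency indices of $\mathbf d_j$ are $(1,1)$ if $\lambda_j<\frac12$ and $(0,0)$ otherwise \cite[Sec.~3.2]{CL22}. In the first case $(\chi r^{\lambda_j},0)$ and $(0,\chi r^{-\lambda_j})$ belong to $\dom\mathbf d_j^*$ and have a non-zero Lagrange bracket at the origin. Therefore
\[
\dom\sfD_\omg^*=\dom\overline{\sfD_\omg}\dotplus V,\qquad V:=\operatorname{span}\{u_j^\pm\colon j\le\mathfrak n\}.
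\]
The domain of any self-adjoint extension contains an $\mathfrak n$-dimensional subspace of $V$.

Let $\lambda_1<\frac12$. The space $H^{1/2+\lambda_1}$ embeds into $L^q$ with $q=2n/(d-2\lambda_1)$, and $r^{-d/2+\lambda_1}$ is not $q$-integrable at the vertex. The $f_j^\pm$ are orthonormal and the norm of $L^q(\omg)$ dominates that of $L^2(\omg)$. Hence an element of $V\cap L^q$ involves neither $u_1^+$ nor any $u_j^-$, and $\dim(V\cap L^q)<\mathfrak n$.

Finally, extend $f_1^+$ smoothly to the sphere and split $u_1^+$ by a dyadic partition of unity in $r$. By scaling, the piece at $r\sim2^{-l}$ has $H^{1/2}$-norm $O(2^{-l\lambda_1})$. Thus $u_1^+\in H^{1/2}$.
\end{proof}

\subsection{Test functions}
In the next lemma no boundary condition is imposed on the test functions.

\begin{lem}\label{lem:test}
Let $u_1,\dots,u_{2M}\in H^1(\omg;\C^N)$ be non-zero, have disjoint supports, and satisfy
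\begin{equation}\label{eq:test}
\|\cK u_i\|_\omg\le\eps\|u_i\|_\omg,\qquad\|u_i\|_{\p\omg}\le\eps\|u_i\|_\omg .
\end{equation}
If $\lambda>0$ and $\eps\big(\lambda^{-1}+\sqrt{2/\lambda}\,\big)<1$, then $\lambda_M(\omg)\le\lambda$.
\end{lem}

\begin{proof}
Otherwise the spectral subspace of $\sfK_\omg$ for $[-\lambda,\lambda]$ has dimension less than $2M$. Then some linear combination $u$ of the $u_i$ with $\|u\|_\omg=1$ is orthogonal to it, and $u$ also satisfies \eqref{eq:test}. For $f:=\sfK_\omg^{-1}u$ we have $\|f\|_\omg\le1/\lambda$, and $\|f\|^2_{\p\omg}\le2/\lambda$ by \eqref{eq:trace}. Now \eqref{eq:green} gives the contradiction
\[
1=(\cK f,u)_\omg\le\|f\|_\omg\|\cK u\|_\omg+\|f\|_{\p\omg}\|u\|_{\p\omg}<1.\qedhere
\]
\end{proof}

The test functions will be built in flat coordinates. For $y\in\R^k$ let
\[
\varrho(y):=\frac2{1+|y|^2},\qquad p_k(y):=\frac{(2y,1-|y|^2)}{1+|y|^2}\in\Sp^k .
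\]
Note that $1\le\varrho\le2$ on the unit ball. Given anti-commuting Hermitian involutions $\gamma_1,\dots,\gamma_k$, we write $\ds:=\sum_{j\le k}\gamma_j\p_j$. The following lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:coord}
\begin{enumerate}
\item[(i)] Let $k=d$, $\gamma_j=\alpha_j$ and $\omg=p_d(U)$, where $U\subset\R^d$ is a smooth bounded domain. Multiplication by a smooth invertible matrix function maps each Lipschitz spinor $\varphi$ on $\overline U$ to a spinor $u\in H^1(\omg;\C^N)$ with
\[
\|u\|_\omg^2=\int_U\varrho|\varphi|^2,\qquad\|\cK u\|_\omg^2=\int_U\varrho^{-1}|\ds\varphi|^2,\qquad\|u\|^2_{\p\omg}=\int_{\p U}|\varphi|^2 .
\]
\item[(ii)] Let $k=d-1$ and $\gamma_j=\ii\alpha_d\alpha_j$. Let $\Theta\in C^\infty(\R^k)$ be constant outside a compact set, regarded via $p_k$ as a function on $\Sp^k$. Let $\cC_\omg$ be the Lipschitz cone with $\Phi(x')=-|x'|\sinh\Theta(x'/|x'|)$. Then $\omg$ has coordinates $(t,y)$, $t<\Theta(y)$, with the following property. Multiplication by a smooth invertible matrix function maps each compactly supported Lipschitz spinor $\varphi(t,y)$ to a spinor $u\in H^1(\omg;\C^N)$ with
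\begin{gather*}
\|u\|_\omg^2=\int_{t<\Theta}\varrho\sech t\,|\varphi|^2,\qquad
\|\cK u\|_\omg^2=\int_{t<\Theta}\varrho\cosh t\,\big|\p_t\varphi-\ii\varrho^{-1}\ds\varphi\big|^2,\\
\|u\|_{\p\omg}^2=\int_{\R^k}|\varphi(\Theta(y),y)|^2\sqrt{\varrho^2+|\nabla\Theta|^2}\dd y .
\end{gather*}
\end{enumerate}
\end{lem}

\section{Analysis of the model problem for small obstacles}\label{sec:model}

In this section $k\ge4$, and $\gamma_1,\dots,\gamma_k$ are anti-commuting Hermitian involutions on $S=\C^N$. The group $\Spin(k)$ acts unitarily on $S$ through even products of the $\gamma_j$. We have $\ds^2=\Delta$, and
\[
E(x):=\frac{\gamma\cdot x}{|\Sp^{k-1}|\,|x|^k}
\]
is a fundamental solution of $\ds$. The function $E$ is odd, and its values are Hermitian.

\subsection{The cost of a source}
An \emph{obstacle} is a non-empty compact set $Z\subset\R^k$ with connected complement which is the closure of a smooth open set. For $a,F\in S$ we define
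\[
c_k(a,F):=\inf\Big\{\int_{\p Z}|a+E*G|^2\colon Z\text{ is an obstacle},\ G\in C_0^\infty(\operatorname{int}Z;S),\ \int G=F\Big\}.
\]
The spinor $u=a+E*G$ solves $\ds u=0$ outside $Z$ and tends to $a$ at infinity. Thus $c_k(a,F)$ is the price, in terms of boundary values, of hiding a source of strength $F$ in the background $a$.

\begin{lem}\label{lem:c}
\begin{enumerate}
\item[(i)] $c_k(a,tF)=t\,c_k(a,F)$ for $t>0$, and $c_k(a,F+F')\le c_k(a,F)+c_k(a,F')$.
\item[(ii)] $c_k(a,F)\le C_k|a||F|$, and $c_k(ta,tF)=|t|^2c_k(a,F)$ for $t\in\C$.
\item[(iii)] $c_k(Ra,RF)=c_k(a,F)$ if $R\in\Spin(k)$ or $R=\gamma_1$.
\item[(iv)] If one more anti-commuting Hermitian involution $\gamma_{k+1}$ is given, then $c_{k+1}\le c_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Replacing $(Z,G)$ by $(\ell Z,\ell^{-1}G(\cdot/\ell))$ multiplies both $\int G$ and the boundary integral by $\ell^{k-1}$. For subadditivity, place two obstacles far apart.

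(ii) The unit ball and a fixed bump function give $c_k(a,F)\le C(|a|^2+|F|^2)$. Apply this to $(a,tF)$, use (i) and optimize in $t$. The second claim is clear.

(iii) In both cases $RE(x)R^{-1}=E(Ax)$ for an orthogonal matrix $A$. Replace $(Z,G)$ by $(AZ,RG(A^{-1}\cdot))$.

(iv) Let $(Z,G)$ be admissible for $c_k(a,F)$. Close off the cylinder $Z\times[-L,L]$ by two smooth caps whose shape does not depend on $L$. Take the source $G(x)\chi_L(s)$, where $\chi_L\in C_0^\infty((-L,L))$, $0\le\chi_L\le1$, and $\chi_L=1$ on $[1-L,L-1]$. Integrating the kernel $E$ of $\R^{k+1}$ in the last variable gives the kernel $E$ of $\R^k$. Hence on the new obstacle the new field differs from $(E*G)(x)$ by $O\big((1+|L-|s||)^{1-k}\big)$. The new boundary integral is $2L\int_{\p Z}|a+E*G|^2+O(1)$, and the new source has strength $(2L+O(1))F$. Use (i) and let $L\to\infty$.
\end{proof}

\subsection{Homogenization}
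A distributed source can be concentrated into small obstacles, at a price equal to the integral of $c_k$. For the Lipschitz cones we need to do this for two sources at once.

\begin{lem}\label{lem:hom}
Let $B\subset\R^k$ be an open ball, $u\in C(\overline B;S)$ and $G^1,G^2\in C_0^\infty(B;S)$. Let $\phi^1,\phi^2\in C(\overline B)$ satisfy $c_k(u(x),G^i(x))\le\phi^i(x)$ on $\overline B$, and let $\eta>0$. Then for small $h>0$ there are disjoint obstacles $Z_h^1,Z_h^2$ and sources $G_h^i\in C_0^\infty(\operatorname{int}Z^i_h;S)$ with $\int G_h^i=\int G^i$ for which the following hold as $h\to0$, with $w_h^i:=E*(G_h^i-G^i)$.
\begin{enumerate}
\item[(i)] The obstacles lie within distance $O(h)$ of $\supp G^1\cup\supp G^2$. Their volumes tend to zero, and the areas of their boundaries stay bounded.
\item[(ii)] The functions $w_h^i$ are uniformly bounded on $B$ and tend to zero in $L^2(B)$. Moreover, $\sup_{Z_h^j}|w_h^i|\to0$ for $j\ne i$.
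\item[(iii)] $\displaystyle\limsup_{h\to0}\int_{\p Z_h^i}|u+w_h^i|^2\le\int_B\phi^i+\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\eta':=\eta/|B|$ and fix $i$. For $x_0\in\overline B$ choose a pair $(Z,G)$ which is admissible for $c_k(u(x_0),G^i(x_0))$ and has boundary integral less than $\phi^i(x_0)+\eta'$. Choose $b\in C_0^\infty(\operatorname{int}Z)$ with $\int b=1$, and let $G_F:=G+b\,(F-G^i(x_0))$, so that $\int G_F=F$. We call $Z$, together with the family $G_F$, a \emph{pattern}. By continuity and compactness there are finitely many patterns and $\delta>0$ such that for every $x\in\overline B$ one of these patterns satisfies
\begin{equation}\label{eq:pattern}
\int_{\p Z}|u(x)+E*G_F|^2<\phi^i(x)+\eta'\qquad\text{whenever }|F-G^i(x)|<\delta .
\end{equation}

Tile $\R^k$ by cubes $Q$ of side $h$ with centres $x_Q$. Put $x_Q^i:=x_Q+(-1)^i\frac h4e_1$ and $\ell:=h^{k/(k-1)}=o(h)$. Suppose that $Q$ meets $\supp G^1\cup\supp G^2$. Take a pattern satisfying \eqref{eq:pattern} at $x_Q$, let $F_Q$ be the mean of $G^i$ over $Q$, and set
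\[
Z_Q:=x_Q^i+\ell Z,\qquad G_Q:=\ell^{-1}G_{F_Q}\big((\cdot-x_Q^i)/\ell\big).
\]
For all other cubes put $Z_Q:=\emptyset$ and $G_Q:=0$. Since $\ell^{k-1}=h^k$, we have $\int G_Q=\int_QG^i$. For small $h$ the set $Z_Q$ lies in the ball of radius $h/8$ about $x_Q^i$. Let $Z_h^i:=\bigcup_QZ_Q$ and $G_h^i:=\sum_QG_Q$. There are $O(h^{-k})$ non-empty pieces, so (i) holds.

Let $x\in Q\cap B$. Each function $G_{Q'}-\mathbf 1_{Q'}G^i$ has mean zero and $L^1$-norm $O(h^k)$. If $Q'$ does not touch $Q$, its contribution to $w_h^i(x)$ is therefore $O(h^{k+1}|x_Q-x_{Q'}|^{-k})$. The neighbours of $Q$ and the term $\mathbf 1_QG^i$ contribute $O(h)$. Summation gives
\begin{equation}\label{eq:local}
w_h^i=E*G_Q+O(h\log h^{-1})\quad\text{on }Q\cap B,\qquad
|E*G_Q(x)|\le C\big(1+|x-x_Q^i|/\ell\big)^{1-k},
\end{equation}
uniformly in $Q$. The squared $L^2$-norm of $E*G_Q$ is $O(\ell^k)=o(h^k)$, and $E*G_Q=O(h)$ on the other obstacle in $Q$. This proves (ii). Finally, \eqref{eq:pattern}, \eqref{eq:local} and the uniform continuity of $u$ give
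\[
\int_{\p Z_Q}|u+w_h^i|^2\le h^k\big(\phi^i(x_Q)+\eta'+o(1)\big).
\]
Summing over $Q$ and using $\phi^i\ge0$ we obtain (iii).
\end{proof}

\begin{cor}\label{cor:relax}
Let $a\in S$, $G\in C_0^\infty(\R^k;S)$ and $u=a+E*G$. If $c_k(u(x),G(x))\le\phi(x)$ for a continuous compactly supported function $\phi$, then $c_k(a,\int G)\le\int\phi$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:hom} with $G^1=G$ and $G^2=0$, and note that $u+w_h^1=a+E*G_h^1$.
\end{proof}

\subsection{Sources of zero cost in dimension four}
Let $S_0\subset S$ be an irreducible invariant subspace for $\gamma_1,\dots,\gamma_4$. It is the sum $S^+\oplus S^-$ of the two-dimensional eigenspaces of $\gamma_1\gamma_2\gamma_3\gamma_4$, and each $\gamma_j$ interchanges them. The two factors of $\Spin(4)=SU(2)\times SU(2)$ act on $S^+$ and on $S^-$ by their standard representations \cite{LM89}.

\begin{prop}\label{prop:4}
If $a\in S^\pm$ and $F\in S^\mp$, then $c_4(a,F)=0$.
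\end{prop}

\begin{proof}
\emph{Step 1: self-improvement.} The group $\Spin(4)$ acts transitively on pairs of unit vectors in $S^+\times S^-$. By Lemma~\ref{lem:c} there is a number $\kappa\ge0$, the same for both choices of sign, with $c_4(a,F)=\kappa|a||F|$. Assume that $\kappa>0$. Then we can cancel $\kappa$ in Corollary~\ref{cor:relax} and obtain
\begin{equation}\label{eq:qc}
|a|\,\Big|\int G\Big|\le\int|a+E*G|\,|G|,\qquad a\in S^\pm,\quad G\in C_0^\infty(\R^4;S^\mp).
\end{equation}
We show that \eqref{eq:qc} is false.

\emph{Step 2: a case of equality.} Let $0\le m\in C_0^\infty(\R^4)$ be so small that $Tw:=E*(mw)$ is a strict contraction on bounded continuous spinors. For $z\in S_0$ let $w=\sum_{j\ge0}T^jz$. Then $w=z+E*(mw)$, and $w$ is smooth by ellipticity. We have
\[
\int mw=\sum_{j\ge0}\sfM_jz,\qquad\sfM_jz:=\int m\,T^jz .
\]
The matrix $\sfM_j$ preserves $S^\pm$ for even $j$ and interchanges them for odd $j$. Write $\sfM_{\rm e}$ and $\sfM_{\rm o}$ for the sums over even and odd $j$. Convolution with $E$ is skew-symmetric, so
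\[
\Re\Big\langle\int mw,z\Big\rangle=\Re\int\langle mw,w-E*(mw)\rangle=\int m|w|^2 .
\]
Take $z=a+b$ with unit vectors $a\in S^+$ and $b\in S^-$, and split $w=u+v$ accordingly. Then $u=a+E*(mv)$ and $v=b+E*(mu)$. Applying \eqref{eq:qc} to both of them we find
\begin{align*}
\int m|w|^2&=\Re\Big\langle\int mu,a\Big\rangle+\Re\Big\langle\int mv,b\Big\rangle\\
&\le\Big|\int mu\Big|+\Big|\int mv\Big|\le2\int m|u||v|\le\int m|w|^2 .
\end{align*}
Equality must hold throughout. In particular, $\int mv=\sfM_{\rm o}a+\sfM_{\rm e}b$ is a real multiple of $b$. Replacing $a$ by $-a$ and subtracting gives $\sfM_{\rm o}a\in\R b$. Since $b$ is arbitrary, $\sfM_{\rm o}=0$ on $S^+$. Now replace $m$ by $tm$ and expand in $t$. It follows that, for every $0\le m\in C_0^\infty(\R^4)$,
\begin{equation}\label{eq:M3}
\sfM_3=\int E(x_1-x_2)E(x_2-x_3)E(x_3-x_4)\prod_{j=1}^4m(x_j)\dd x_j=0\qquad\text{on }S^+ .
\end{equation}

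\emph{Step 3: a tetrahedron.} Let $z_1,\dots,z_4\in\R^3\times\{0\}$ be affinely independent. Insert $m=\sum_jt_jm_j$ in \eqref{eq:M3}, where $t_j\ge0$ and $m_j\ge0$ approximates the point mass at $z_j$. Extract the coefficient of $t_1t_2t_3t_4$ and then pass to the limit. We get
\begin{equation}\label{eq:tet}
\sum_\pi E(z_{\pi(1)}-z_{\pi(2)})E(z_{\pi(2)}-z_{\pi(3)})E(z_{\pi(3)}-z_{\pi(4)})=0\qquad\text{on }S^+,
\end{equation}
where $\pi$ runs over all permutations of $\{1,2,3,4\}$. For $\xi_1,\xi_2,\xi_3\in\R^3$ one has
\[
(\gamma\cdot\xi_1)(\gamma\cdot\xi_2)(\gamma\cdot\xi_3)-(\gamma\cdot\xi_3)(\gamma\cdot\xi_2)(\gamma\cdot\xi_1)=2\det(\xi_1,\xi_2,\xi_3)\,\gamma_1\gamma_2\gamma_3 .
\]
Pair each ordering in \eqref{eq:tet} with the reversed one. The oriented volume of a tetrahedron is alternating in its vertices, so the sum in \eqref{eq:tet} equals
\[
|\Sp^3|^{-3}\det(z_1-z_2,z_2-z_3,z_3-z_4)\,\mathcal P\,\gamma_1\gamma_2\gamma_3,
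\]
where
\[
\mathcal P:=\sum_\pi\sgn(\pi)\,s_{\pi(1)\pi(2)}\,s_{\pi(2)\pi(3)}\,s_{\pi(3)\pi(4)},\qquad s_{ij}=s_{ji}:=|z_i-z_j|^{-4}.
\]
As a polynomial in the six variables $s_{ij}$, $\mathcal P$ is not zero. Indeed, the monomial $s_{12}s_{23}s_{34}$ arises only from the identity and from the reversal $(14)(23)$, and both are even. The edge lengths of non-degenerate tetrahedra fill an open subset of $\R^6$. Hence $\mathcal P\ne0$ for some tetrahedron. Since $\gamma_1\gamma_2\gamma_3$ is invertible, this contradicts \eqref{eq:tet}. Thus $\kappa=0$.
\end{proof}

\begin{remark}
Step 3 uses only three dimensions. The fourth is needed in Step 1, where transitivity reduces the cost to a single constant. For $k=3$ the cost also depends on the relative position of $a$ and $F$, and the argument breaks down.
\end{remark}

\subsection{Sources of zero cost in dimension five}
The sources in Proposition~\ref{prop:4} are orthogonal to the background. Since $-\ii\ds$ is symmetric, a real potential corresponds instead to a source in $\ii\R a$. In dimension five we obtain such sources as a second-order effect of the previous ones.

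Let now $S_0\subset S$ be an irreducible invariant subspace for $\gamma_1,\dots,\gamma_5$. It is four-dimensional, and $\gamma_5=\pm\gamma_1\gamma_2\gamma_3\gamma_4$ on it. Hence the eigenspaces of $\gamma_5$ in $S_0$ are the spaces $S^+$ and $S^-$ above, in some order. The group $\Spin(5)=Sp(2)$ acts transitively on the unit sphere of $S_0$ \cite{LM89}.

\begin{prop}\label{prop:5}
Let $a\in S_0$ be a unit vector with $\gamma_5a=a$. Then $c_k(a,\pm\ii a)=0$ for all $k\ge5$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:c}\,(iv) it suffices to treat $k=5$. For $u\in S_0\setminus\{0\}$ put
\[
\bn(u):=|u|^{-2}\big(\langle\gamma_ju,u\rangle\big)_{j=1}^5\in\R^5,\qquad P(u):=\tfrac12\big(1+\gamma\cdot\bn(u)\big).
\]
We have $\bn(a)=e_5$. By transitivity, $|\bn(u)|=1$ and $(\gamma\cdot\bn(u))u=u$ for all $u\ne0$, and $P(u)$ is an orthogonal projection. Proposition~\ref{prop:4} and Lemma~\ref{lem:c}\,(iv) give $c_5(a,F)=0$ for $F\in S_0$ with $P(a)F=0$. By Lemma~\ref{lem:c}\,(i)--(iii) it follows that
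\begin{equation}\label{eq:cP}
c_5(u,F)\le C_5|u|\,|P(u)F|,\qquad u\in S_0\setminus\{0\},\quad F\in S_0 .
\end{equation}

Fix a unit vector $b\in S_0$ with $\gamma_5b=-b$, and let $q\in C_0^\infty(\R^5;\C)$. Put
\[
\varphi:=\ds(qb),\qquad G':=\Delta q\,\overline{\p_5q}\;a,\qquad G_\delta:=\delta\,\Delta q\;b+\delta^2G' .
\]
Since $\ds\varphi=\Delta q\,b$, we have $u_\delta:=a+E*G_\delta=a+\delta\varphi+O(\delta^2)$ uniformly on $\R^5$. Let $\bn'$ be the derivative of $\bn(u_\delta)$ at $\delta=0$. Differentiating $(\gamma\cdot\bn(u_\delta))u_\delta=u_\delta$ gives
\[
(\gamma\cdot\bn')a=(1-\gamma_5)\varphi=-2\,\p_5q\;b .
\]
Hence $|\bn'|=2|\p_5q|$. Applying $\gamma\cdot\bn'$ once more, we obtain $(\gamma\cdot\bn')b=-2\,\overline{\p_5q}\;a$. Since $P(a)b=0$ and $P(a)G'=G'$,
\[
P(u_\delta)G_\delta=\delta^2\big(\tfrac12\Delta q\,(\gamma\cdot\bn')b+G'\big)+O(\delta^3)=O(\delta^3).
\]
The remainder is uniform and is supported in $\supp q$. On the other hand,
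\[
\int G_\delta=\ii\delta^2\mu\,a,\qquad\mu:=\int|\xi|^2\xi_5\,|\widehat q(\xi)|^2\dd\xi ,
\]
by Plancherel's theorem. Corollary~\ref{cor:relax} and \eqref{eq:cP} yield $\delta^2c_5(a,\ii\mu a)=O(\delta^3)$, so $c_5(a,\ii\mu a)=0$. For $q=e^{\pm\ii x_5}q_0$ with a real function $q_0\ne0$, the number $\mu$ is non-zero and has the sign $\pm$.
\end{proof}

\subsection{Localized spinors}
We now find spinors with small support whose image under $\ds$ is, up to a small error, a source of zero cost.

\begin{prop}\label{prop:coil}
Let $k\ge4$, let $B\subset\R^k$ be an open ball, and let $\eps>0$. There are $\psi,G\in C_0^\infty(B;S)$ with
\[
\|\psi\|_{L^2}=1,\qquad\|\ds\psi-G\|_{L^2}\le\eps,\qquad c_k(\psi(x),G(x))=0\quad\text{for all }x .
\]
If $k\ge5$, then in addition $c_k(\psi(x),\pm\ii\psi(x))=0$ for all $x$.
\end{prop}

\begin{proof}
Let $a$ be as in Proposition~\ref{prop:5} if $k\ge5$, and any unit vector in $S^+$ if $k=4$. We construct $\psi$ by induction on the dimension, with values in $\R\cdot\Spin(k)a$. The last claim then follows from Proposition~\ref{prop:5} and Lemma~\ref{lem:c}.

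In dimension four take $\psi=\chi a$ with a real normalized $\chi\in C_0^\infty(B)$, and $G=\ds\psi$. Proposition~\ref{prop:4} applies to this pair.

To pass from $k$ to $k+1$, we coil a long thin tube inside $B\subset\R^{k+1}$. We may assume that $B$ is centred at the origin. Choose $L$ and a real $\chi\in C_0^\infty((0,L))$ with $\|\chi\|_{L^2}=1$ and $\|\chi'\|_{L^2}\le\eps/4$. Choose a smooth embedded arc $\sigma\colon[0,L]\to\R^2$, parametrized by arc length and contained in a small disc about the origin. Let $\sigma^\perp$ be a unit normal and $\varkappa$ the corresponding curvature. For small $\delta$ and the right choice of $\sigma^\perp$, the map
\[
(y,s)\mapsto\big(y_1,\dots,y_{k-1},\sigma(s)+y_k\sigma^\perp(s)\big),\qquad|y|<\delta,\quad0<s<L,
\]
defines positively oriented orthogonal coordinates on a subset of $B$. All Lam\'e coefficients are equal to one, except that of $s$, which is $J=1-\varkappa(s)y_k$. We take $\delta$ so small that $J^{-1/2}\p_s(J^{-1/2}\chi)$ has norm at most $\eps/2$ in $L^2(0,L)$ for every $|y|<\delta$.

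Let $\psi,G$ be given by the induction hypothesis for the ball $\{|y|<\delta\}$ and the error $\eps/2$. With $R$ as in Lemma~\ref{lem:orth}, put
\[
\widetilde\psi:=J^{-1/2}\chi(s)R\,\psi(y),\qquad\widetilde G:=J^{-1/2}\chi(s)R\,G(y),
\]
and extend both by zero. Then $\|\widetilde\psi\|_{L^2}=1$, and $c_{k+1}(\widetilde\psi,\widetilde G)=0$ everywhere by Lemma~\ref{lem:c}. By Lemma~\ref{lem:orth},
\[
\ds\widetilde\psi-\widetilde G=J^{-1/2}R\Big[\chi\,(\ds_y\psi-G)+J^{-1/2}\p_s(J^{-1/2}\chi)\,\gamma_{k+1}\psi\Big].
\]
The volume element is $J\dd y\dd s$, so the right-hand side has $L^2$-norm at most $\eps$.
\end{proof}

\section{Construction of the cones and proofs of the main results}\label{sec:proofs}

Fix $M$ and $\eps\in(0,1)$, and choose $2M$ balls with disjoint closures in the open unit ball of $\R^k$. In each of them we construct obstacles and one test function. The different test functions have disjoint supports, and each of them meets only its own obstacles. So we describe the construction in one ball $B$. By Lemma~\ref{lem:test}, it suffices to prove \eqref{eq:test} with $\eps$ replaced by $C\eps$, where $C$ is an absolute constant.

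In both parts of the proof, $\psi$ and $G$ are given by Proposition~\ref{prop:coil}. We fix $\zeta\in C_0^\infty(B)$ equal to one near $\supp\psi\cup\supp G$. We apply Lemma~\ref{lem:hom} with $u=\psi$, $\phi^i=0$, $\eta=\eps^2$, and with sources $G^i$ specified below. We put $W^i:=\zeta w_h^i$ and drop the index $h$. For small $h$ we have $\zeta=1$ near the obstacles. As $h\to0$,
\begin{equation}\label{eq:W}
\|W^i\|_{L^2(B)}\to0,\qquad\|\ds W^i+G^i\|_{L^2(B\setminus Z^i)}\to0,\qquad\int_{\p Z^i}|\psi+W^i|^2\le\eps^2+o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:3}\,{\rm(i)}]
We use Lemma~\ref{lem:coord}\,(i), so that $k=n-1\ge4$. Take $G^1=G$ and $G^2=0$, and discard $Z^2$. By \eqref{eq:W} the spinor $\varphi:=\psi+W^1$ satisfies
\[
\|\varphi\|_{L^2(B\setminus Z^1)}\to1,\qquad\|\ds\varphi\|_{L^2(B\setminus Z^1)}\le\eps+o(1),\qquad\int_{\p Z^1}|\varphi|^2\le\eps^2+o(1).
\]
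Fix a small $h$, and let $U$ be the unit ball with the obstacles $Z^1$ from all $2M$ balls removed. This is a connected smooth domain. Since $1\le\varrho\le2$ on $U$, Lemma~\ref{lem:coord}\,(i) gives the required estimates for $\omg=p_d(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}\,{\rm(ii)}]
We use Lemma~\ref{lem:coord}\,(ii), so that $k=n-2\ge5$. Take
\[
G^1:=G+\ii\varrho\psi,\qquad G^2:=-2\ii\varrho\psi .
\]
Then $c_k(\psi,G^i)=0$ everywhere by Proposition~\ref{prop:coil} and Lemma~\ref{lem:c}\,(i), so Lemma~\ref{lem:hom} applies. The first family of obstacles will make the test function grow in $t$, and the two families together will make it decay.

\emph{Step 1: the test function.} Choose $T\ge1$ with $e^{-T}\le\eps^2$. Choose $\theta\in C_0^\infty((-T-1,T+1))$ with $0\le\theta\le1$, $|\theta'|\le2$ and $\theta=1$ on $[-T,T]$. Put $g(t):=\theta(t)e^{-|t|}$. Then
\begin{equation}\label{eq:g}
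\int g^2\le1,\quad\int g^2\cosh t\le2,\quad\int\theta'^2e^{-2|t|}\cosh t\le8\eps^2,\quad\int g^2\sech t\ge c_0,
\end{equation}
with an absolute constant $c_0>0$. By Lemma~\ref{lem:hom} there is a number $C_*$, independent of $h$, with
\[
\int_{\p Z^2}\big(|\psi|+|W^1|+|W^2|\big)^2\le C_* .
\]
Fix $\tau\in(0,\eps^2]$ with $C_*\tau\le\eps^2$. Let $\mu(t)$ be equal to $0$ for $t\le-\tau$, equal to $1$ for $t\ge0$, and affine in between. We define
\[
\varphi(t,y):=g(t)\big(\psi(y)+W^1(y)+\mu(t)W^2(y)\big)
\]
and
\[
U:=\big((-\infty,T+1)\times B\big)\setminus\Big(\big([-T-1,\infty)\times Z^1\big)\cup\big([-\tau,\infty)\times Z^2\big)\Big).
\]
The removed sets are the needles. They extend up to the top of $U$, so $U$ is a subgraph over $B$.

\emph{Step 2: estimates in the interior.} By \eqref{eq:W},
\begin{align*}
-\ii\varrho^{-1}\ds(\psi+W^1)&=-\psi-\ii\varrho^{-1}(\ds\psi-G)+o(1)&&\text{in }L^2(B\setminus Z^1),\\
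-\ii\varrho^{-1}\ds W^2&=2\psi+o(1)&&\text{in }L^2(B\setminus Z^2).
\end{align*}
The function $\mu$ vanishes below the tips of the second family of needles, and $g$ vanishes below those of the first. Therefore, in $L^2(U)$,
\[
\p_t\varphi-\ii\varrho^{-1}\ds\varphi
=g\,(2\mu-1-\sgn t)\,\psi-\ii g\varrho^{-1}(\ds\psi-G)+\theta'e^{-|t|}\psi+o(1).
\]
The factor $2\mu-1-\sgn t$ vanishes outside $[-\tau,0]$ and is bounded by $2$. All terms are supported in $|t|\le T+1$. With \eqref{eq:g}, $\tau\le\eps^2$ and $|Z^i|\to0$ we obtain
\begin{equation}\label{eq:int}
\int_U\varrho\cosh t\,\big|\p_t\varphi-\ii\varrho^{-1}\ds\varphi\big|^2\le C\eps^2+o(1),\qquad\int_U\varrho\sech t\,|\varphi|^2\ge c_0+o(1).
\end{equation}

\emph{Step 3: estimates on the needles.} Put
\[
I:=\int_{-T-1}^{T+1}\int_{\p Z^1}|\varphi|^2+\int_{-\tau}^{T+1}\int_{\p Z^2}|\varphi|^2+2\int_{Z^2}|\varphi(-\tau,y)|^2\dd y .
\]
On $\p Z^1$ we have $W^2\to0$ uniformly, and the area of $\p Z^1$ is bounded. By \eqref{eq:W} and \eqref{eq:g}, the first term is at most $\eps^2+o(1)$. For the same reasons the part $t>0$ of the second term is at most $\eps^2+o(1)$. The part $-\tau<t<0$ is at most $C_*\tau\le\eps^2$. The third term tends to zero, because $\varphi$ is uniformly bounded and $|Z^2|\to0$. We now fix $h$ so small that $I\le4\eps^2$, and that the two integrals in \eqref{eq:int} are at most $2C\eps^2$ and at least $c_0/2$, respectively.

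\emph{Step 4: smoothing.} Let $\vartheta$ be smooth and non-increasing, with $\vartheta=1$ on $(-\infty,\frac12]$ and $\vartheta=0$ on $[1,\infty)$. On $B$ we put
\[
\Theta(y):=T+1-(2T+2)\,\vartheta\Big(\frac{\dist(y,Z^1)}\delta\Big)-(T+1+\tau)\,\vartheta\Big(\frac{\dist(y,Z^2)}\delta\Big).
\]
We do this in each of the $2M$ balls and set $\Theta=T+1$ elsewhere. For small $\delta$ the function $\Theta$ is smooth. The set $\{(t,y)\colon y\in B,\ t<\Theta(y)\}$ is contained in $U$, and its indicator function tends to that of $U$ almost everywhere as $\delta\to0$. So the interior estimates persist, with $c_0/4$ in place of $c_0/2$.

For the boundary term we use $\sqrt{\varrho^2+|\nabla\Theta|^2}\le2+|\nabla\Theta|$. The spinor $\varphi$ is continuous and vanishes for $|t|\ge T+1$, so $2\int_B|\varphi(\Theta(y),y)|^2\dd y$ tends to the third term of $I$. Near $\p Z^i$ we pass to normal coordinates and substitute $t=\Theta$ along each normal. This shows that $\int_B|\varphi(\Theta(y),y)|^2|\nabla\Theta|\dd y$ tends to the sum of the first two terms of $I$. Hence for small $\delta$
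\[
\int_B|\varphi(\Theta(y),y)|^2\sqrt{\varrho^2+|\nabla\Theta|^2}\dd y\le5\eps^2 .
\]
Lemma~\ref{lem:coord}\,(ii) now gives the required estimates for the Lipschitz cone defined by $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Apply Theorem~\ref{thm:3} with $0<\lambda<\min\{\frac12,s-\frac12\}$, using part (ii) if $n\ge7$. All claims then follow from Proposition~\ref{prop:def}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Theorem~\ref{thm:3}\,(ii) there is a Lipschitz cone $\cC_\omg$ with $\lambda_1(\omg)<\min\{\frac12,s-\frac12\}$. Let $L$ be the Lipschitz constant of $\Phi$. The cone is star-shaped with respect to every point of $\{x_n>L|x'|\}$. Hence $\cC_\omg\cap\{|x|<2\}$ is star-shaped with respect to a small ball centred at $e_n$. Its radial function with respect to $e_n$ is therefore Lipschitz \cite[Sec.~1.1.8]{M11}, and it is smooth in a punctured neighbourhood of the direction $-e_n$. We smooth this function outside a smaller neighbourhood of $-e_n$. The result is a bounded Lipschitz domain $\Omega$ which coincides with $\cC_\omg$ near the origin and has a smooth boundary elsewhere.

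Take the cut-off $\chi$ in \eqref{eq:sing} with small support. Then $u_1^+$ is smooth on $\overline\Omega\setminus\{0\}$ and satisfies the boundary condition. By \eqref{eq:polar}, $\cD u_1^+$ vanishes near the origin. By Proposition~\ref{prop:def}, $u_1^+$ belongs to $H^{1/2}$ but not to $H^s$. Thus $u_1^+\in\dom\sfA_\Omega\setminus H^s(\Omega;\C^N)$.
\end{proof}

\appendix
\section{The Dirac expression in orthogonal coordinates}\label{app}

The following formula is standard. We recall its proof.

\begin{lem}\label{lem:orth}
Let $q_1,\dots,q_k$ be positively oriented orthogonal coordinates on a simply connected open subset of $\R^k$. Let $h_j$ be the Lam\'e coefficients, $\mathbf e_j$ the unit coordinate vectors, and $J=h_1\cdots h_k$. There is a smooth $\Spin(k)$-valued function $R$ with $R\gamma_jR^{-1}=\gamma\cdot\mathbf e_j$, and
\[
\ds(R\varphi)=R\sum_{j=1}^k\frac{\gamma_j}{h_j}\Big(\p_{q_j}+\frac12\p_{q_j}\log\frac J{h_j}\Big)\varphi .
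\]
\end{lem}

\begin{proof}
The function $R$ is a lift of the frame $(\mathbf e_j)$. For $l\ne j$ one has $\p_{q_j}\mathbf e_l=h_l^{-1}(\p_{q_l}h_j)\mathbf e_j$. Since $[\gamma_j\gamma_l,\gamma_l]=2\gamma_j$, this gives
\[
R^{-1}\p_{q_j}R=\frac12\sum_{l\ne j}\frac{\p_{q_l}h_j}{h_l}\,\gamma_j\gamma_l .
\]
Insert this in $\ds(R\varphi)=R\sum_jh_j^{-1}\gamma_j(\p_{q_j}+R^{-1}\p_{q_j}R)\varphi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coord}]
We apply Lemma~\ref{lem:orth} to $\alpha\cdot\nabla$ in $\R^n$, with $r$ as the last coordinate, and compare the result with \eqref{eq:polar}. If necessary, we reflect $y_1$ to get the positive orientation. The function $R$ does not depend on $r$.

(i) For $x=rp_d(y)$ the Lam\'e coefficients of the $y_j$ are $r\varrho$. For $u=\varrho^{(1-d)/2}R\varphi$ we get $|\cK u|=\varrho^{-(d+1)/2}|\ds\varphi|$. The volume element is $\varrho^d\dd y$, and the area element of $\p\omg$ is $\varrho^{d-1}$ times the Euclidean one.

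(ii) Put $x=r\,(\sech t\;p_k(y),-\tanh t)$. Then $x_n/|x'|=-\sinh t$, so the cone is given by $t<\Theta(y)$. The Lam\'e coefficients of $y_j$ and $t$ are $r\varrho\sech t$ and $r\sech t$. For $u=(\cosh t)^{k/2}\varrho^{(1-k)/2}R\varphi$ we get
\[
|\cK u|=(\cosh t)^{k/2+1}\varrho^{(1-k)/2}\Big|\alpha_d\p_t\varphi+\varrho^{-1}\sum_{j\le k}\alpha_j\p_j\varphi\Big| .
\]
Multiplying by $\alpha_d$ inside the last factor turns it into $|\p_t\varphi-\ii\varrho^{-1}\ds\varphi|$. The volume element is $(\sech t)^{k+1}\varrho^k\dd t\dd y$, and the area element of $\{t=\Theta(y)\}$ is $(\sech t)^k\varrho^{k-1}\sqrt{\varrho^2+|\nabla\Theta|^2}\dd y$.
\end{proof}

\end{document}
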